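# A Diagonal Dispersive Bound and Optimal Truncation Errors for the Timelike Pion Form Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a parametrisation of the pion vector form factor with explicit resonance poles in which the full dispersive bound is a sum of squared coefficients. It accommodates the normalisation, the P-wave threshold behaviour and the asymptotic fall-off, and it needs no phase shift as input. Under stated analyticity assumptions, we bound its truncation error on the unitarity cut itself. With $N$ coefficients, the error falls geometrically in the elastic region. On a range containing any finite number of inelastic thresholds, it falls as $\exp(-\sqrt{N/A})$, up to a power of $N$, with an explicit constant $A$. We prove that no linear or continuous $N$-parameter scheme achieves a better exponent. A power series in a conformal variable converges at best like a power of $N$ once the range contains a threshold that the variable does not unfold.

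## Preliminaries

Hadronic form factors are usually known only at a finite set of kinematic points and must be parametrised in between. Below the pair production threshold, the $z$ expansion does this in a controlled way: the dispersive bound limits the sum of its squared coefficients, and hence the truncation error [1]. Our aim is to obtain the same control above threshold.

Buck and Lebed first applied the bounded expansion to timelike data [2]. Kirk, Kubis, Reboud and van Dyk obtained a good fit by adding the second-sheet poles discussed in Ref. [3], but they could not write the bound as a sum of positive terms [4]. Balz *et al.* then introduced the variables $\zeta$ and $\psi$, which unfold the left-hand cut and, in the case of $\psi$, one inelastic threshold [5]. They too leave a diagonal bound open. In the recent $\psi$ analysis of the data, the saturation is evaluated after the fit and the truncation error is estimated by varying the order [6]. Hybrid representations have a diagonal bound for the inelastic region, but require the phase shift [7].

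We consider a form factor without subthreshold singularities, with a cut starting at $t_+$, and use

$$
k=\sqrt{q^2-t_+}\,,\qquad z=\frac{k-i\beta_0}{k+i\beta_0}\,,\qquad \beta_0=\sqrt{t_+-t_0}\,. \tag{1}
$$

The first sheet is $\operatorname{Im}k>0$, and the real axis covers both rims of the cut. With an outer function $\phi$ (Appendix C) and $f=\phi F$, the dispersive bound reads

$$
\sigma[F]\equiv\int_{-\infty}^{\infty}dk\,|f(k)|^2\equiv\|f\|^2\le 1\,. \tag{2}
$$

As usual, $f$ lies in the Hardy space $H^2$ of the upper half-plane and obeys $f(-k^*)=f(k)^*$.

We choose points $\kappa_1,\dots,\kappa_P$ with $\beta_j=\operatorname{Im}\kappa_j>0$, and define

$$
D_j(k)=|\kappa_j|^2-k^2-2i\beta_jk\,,\qquad B_j(k)=\prod_{l=1}^{j}\frac{D_l(-k)}{D_l(k)}\,,\qquad B_0=1\,.
$$

Our ansatz has $N=2P+n_0$ real coefficients:

$$
\phi F=\sum_{j=1}^{P}\sqrt{\frac{2\beta_j}{\pi}}\,\frac{c_j|\kappa_j|-id_jk}{D_j(k)}\,B_{j-1}(k)
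+\sqrt{\frac{\beta_0}{\pi}}\,\frac{B_P(k)}{\beta_0-ik}\sum_{n=0}^{n_0-1}a_nz^n\,. \tag{3}
$$

For $P=0$ this is the expansion of Ref. [1]. The basis is the Takenaka–Malmquist system in the real form due to Kautz [8]. The points $\kappa_j$ serve two purposes.

- A resonance of mass $M_r$ and width $\Gamma_r$ is included through $\kappa_j^*=\sqrt{(M_r-i\Gamma_r/2)^2-t_+}$. Its Blaschke factor multiplies only the later terms. It therefore forces no first-sheet zero on $F$, which was the objection to such factors in Ref. [4].
- Auxiliary points, fixed before the fit, resolve the inelastic thresholds.

**Result 1.** *For all positions $\kappa_j$, the ansatz (3) obeys*

$$
\sigma[F]=\sum_{j=1}^P\left(c_j^2+d_j^2\right)+\sum_{n=0}^{n_0-1}a_n^2\,. \tag{4}
$$

*The basis is complete for $n_0\to\infty$.*

On the real axis $D_j(k)^*=D_j(-k)$, so $|B_j|=1$. The two functions with index $j$ are orthonormal, because $|D_j|^2$ is even and

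$$
\int\frac{|\kappa_j|^2\,dk}{|D_j|^2}=\int\frac{k^2\,dk}{|D_j|^2}=\frac{\pi}{2\beta_j}\,.
$$

Every later function has the form $B_jg$ with $g\in H^2$. Its overlap with either of the two is the integral of $g$ times a linear polynomial over $D_j$. This product of two $H^2$ functions integrates to zero. The functions $\sqrt{\beta_0/\pi}\,z^n/(\beta_0-ik)$ form an orthonormal basis of $H^2$, which proves Eq. (4).

By counting dimensions, the first sum in Eq. (3) spans the orthogonal complement of $B_PH^2$, which proves completeness. At finite $n_0$, the ansatz spans the reflection-symmetric rational functions with denominator $(\beta_0-ik)^{n_0}\prod_jD_j$ that vanish at infinity.

Eq. (4) alone does not control the error on the cut. Abel's theorem, invoked in Ref. [4], identifies the sum of a convergent series but gives no rate. Indeed, at fixed $P$, consecutive partial sums at real $k$ differ in modulus by a constant times $|a_n|$. If they converged faster than every power of $n$ at one timelike point, $f$ would be smooth on the whole cut. Any inelastic branch point, however distant, excludes this.

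We therefore replace sharp truncation by an average of truncations. We call the $N$ points $\kappa_j$, $-\kappa_j^*$ and $i\beta_0$ (taken $n_0$ times) the nodes, and write $b_\kappa(k)=(k-\kappa)/(k-\kappa^*)$. Each node is assigned a number $p_\kappa\in[0,1]$, equal for $\kappa$ and $-\kappa^*$.

**Result 2.** *There is a linear map $T$ from the functions $f$ into the span of Eq. (3) such that $\|Tf\|\le\|f\|$ and, for $\operatorname{Im}k>0$,*

$$
(f-Tf)(k)=\frac1{2\pi i}\int_{-\infty}^\infty dk'\,\frac{f(k')\,R(k,k')}{k'-k}\,,\qquad
R=\prod_\kappa\left[1-p_\kappa+p_\kappa\frac{b_\kappa(k)}{b_\kappa(k')}\right]. \tag{5}
$$

Take a subset of the nodes, and let $B$ be the product of its $b_\kappa$. The orthogonal projection onto the complement of $BH^2$ does not increase the norm, and it has poles only at the conjugates of these nodes. Its remainder is Eq. (5) with $R=B(k)/B(k')$. Now include each node independently with probability $p_\kappa$, and let $T$ be the mean of the resulting projections. The norm bound survives by convexity, and the mean of $B(k)/B(k')$ factorises into Eq. (5). The symmetric choice of the $p_\kappa$ keeps the coefficients real.

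For $\operatorname{Im}k\ge0\ge\operatorname{Im}k'$, every factor of $R$ has modulus at most one. We take $p=1/2$ for the nodes $i\beta_0$, which amounts to Euler summation of the $z$ series [9]. With $x=z(k)/z(k')$, the inequality $|x|\le1$ gives

$$
\left|\frac{1+x}{2}\right|^2\le1-\left|\frac{1-x}{2}\right|^2
=1-\frac{\beta_0^2\,|k-k'|^2}{|k+i\beta_0|^2\,|k'-i\beta_0|^2}\,. \tag{6}
$$

Thus $R$ is exponentially small in $n_0$ whenever $k'$ is separated from $k$, **even for real $k'$**. Sharp truncation gives $|R|=1$ when both are real. This is why we need nothing beyond Eq. (2) at high energies.

## Application to the Pion Form Factor

For the isovector pion form factor we set $m=\sqrt{t_+}$ and $\mu=\sqrt{t_++Q^2}$, where $Q^2$ is the subtraction point of the bound. The $\rho$ parameters of Ref. [4] correspond to $\kappa_1\simeq(0.709+0.078\,i)\,$GeV.

In place of the weight function of Refs. [2, 4], we impose linear conditions, which leave Eq. (4) intact. Charge conservation requires $f(im)=\phi(im)$. Writing $f=\sum_nf_n(-ik)^n$ near threshold, finiteness and the P-wave condition $dF/dk=0$ [10] become

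$$
f_0=f_1=0\,,\qquad f_3+\left(\frac1{2m}+\frac3\mu\right)f_2=0\,. \tag{7}
$$

Cancelling the terms $k^{-1}$, $k^{-2}$ and $k^{-3}$ of $f$ at infinity ensures $F=O(1/q^2)$. A non-zero limit of $q^2F$ takes one more basis function, given in Appendix C.

**Elastic region.** Here unitarity makes the error bound explicit. Let $k_{\rm in}$ be the first inelastic threshold, below which $F(k)=S(k)F(-k)$ with the P-wave $S$-matrix element $S$ [3]. Join $\pm k_{\rm in}$ by a circular arc in the lower half-plane that meets the real axis at an angle $\theta<\pi$ and passes above the left-hand branch point $-im$. The arc and the real axis enclose a lens.

We include the zeros of $S$ in the mirror lens as nodes with $p=1$, call their Blaschke product $B_r$, and assume that

$$
C_S=\sup_{k\,\in\,\text{lens}}\left|\frac{\phi(k)\,B_r(-k)}{\phi(-k)\,S(-k)}\right|
$$

is finite. Let $\mathcal C_0$ consist of the arc and the real half-lines $|k'|\ge k_{\rm in}$. Let $\tilde R$ be $R$ without the resonance factors.

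**Result 3.** *For $\operatorname{Im}k>0$, and for real $|k|<k_{\rm in}$,*

$$
|f(k)-Tf(k)|\le\frac{\sqrt{1+C_S^2}}{2\pi}\left[\int_{\mathcal C_0}|dk'|\,\frac{|\tilde R(k,k')|^2}{|k-k'|^2}\right]^{1/2}. \tag{8}
$$

In the lens, unitarity continues $f/B_r$ analytically and gives $|f(k')/B_r(k')|\le C_S|f(-k')|$. We may therefore move the contour in Eq. (5) to $\mathcal C_0$.

The variable $v=\log[(k_{\rm in}+k)/(k_{\rm in}-k)]$ maps the first sheet to the strip $0<\operatorname{Im}v<\pi$, and the mirror arc to $\operatorname{Im}v=\theta$. Let $\hat f(\tau)$ be the Fourier transform of $f\sqrt{dk/dv}$. Plancherel's theorem gives

$$
\int_{\text{mirror arc}}|dk|\,|f|^2=\int d\tau\,|\hat f|^2e^{-2\theta\tau}\le\int d\tau\,|\hat f|^2\left(1+e^{-2\pi\tau}\right)=\sigma[F]\,.
$$

The squared norm of $f/B_r$ on $\mathcal C_0$ is thus at most $1+C_S^2$. The Cauchy–Schwarz inequality and $|B_r(k)|\le1$ yield Eq. (8).

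Apart from the pole positions, the scattering amplitude enters only through an upper limit on the single number $C_S$. By Eq. (6), the remaining integral falls geometrically with $n_0$.

**Across inelastic thresholds.** We now describe $F$ on the set $K=\{\operatorname{Im}k\ge0,\ |k|\le k_{\max}\}$, with $k_{\max}\ge m$. It covers spacelike and timelike momenta and contains the inelastic thresholds $0<k_1<\dots<k_J<k_{\max}$.

Fix $0<\theta<\pi/2$ and $k_*>k_{\max}$. Let $\mathcal C$ be a piecewise linear contour in the closed lower half-plane, symmetric under $k\to-k^*$ and with slopes at most $\tan\theta$. It coincides with the real axis for $|\operatorname{Re}k|\ge k_*$. Otherwise it touches the axis only at the points $\pm k_i$, which it leaves at angle $\theta$ on both sides. It passes above $-im$. The region $U$ above $\mathcal C$ consists of the first sheet and a piece of the sheet adjacent to each interval between thresholds.

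We consider the class of form factors with the following properties, for a fixed constant $L$.

1. $F$ obeys Eq. (2) and the conditions at $q^2=0$, at threshold and at infinity.
2. $f=f_R+\tilde f$, where $f_R$ is a finite sum of simple poles at given resonance positions in $U$, off the imaginary axis. The function $\tilde f$ is analytic in $U$, and continuous up to $\mathcal C$ for $|\operatorname{Re}k|\le k_*$. Its modulus in this strip and the moduli of the residues are at most $L$.
3. On $\mathcal C$ near $k_i$, we have $|\tilde f-u_i|\le L|k-k_i|^{\gamma_i}$ with $\gamma_i>0$. Here $u_i$ is a polynomial of degree less than $\gamma_i$ with coefficients bounded by $L$.

A two-body P-wave threshold has $\gamma_i=3/2$, and logarithms are accommodated by lowering $\gamma_i$ slightly. No continuation through the cut is assumed beyond $k_*$. We define

$$
A=\frac1{\pi\theta}\sum_{i=1}^J\frac1{\gamma_i}\,,\qquad
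\varepsilon_N=\begin{cases}C\,e^{-cN}&J=0\,,\\[2pt] N^C\,e^{-\sqrt{N/A}}&J\ge1\,.\end{cases} \tag{9}
$$

Throughout, $c$ and $C$ denote positive constants that depend on the class and on $t_0$, but not on $F$ or $N$.

**Result 4.** *For all large $N$ there are auxiliary points, independent of $F$, with the following property. For every $F$ in the class, the ansatz (3) contains an $F_N$ with*

$$
\sup_K|F-F_N|\le\varepsilon_N\,,\qquad\sqrt{\sigma[F_N]}\le\sqrt{\sigma[F]}+\varepsilon_N\,. \tag{10}
$$

*$F_N$ fulfils the conditions at $q^2=0$, at threshold and at infinity exactly. Its resonance residues differ from those of $F$ by at most $\varepsilon_N$.*

The proof and the auxiliary points are given in Appendix A. Fits find $\sigma\approx0.5$ [4, 6], so $F_N$ obeys the dispersive bound once $\varepsilon_N\lesssim0.3$. Imposing the bound on the truncated coefficients then does not exclude this approximant.

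**Result 5.** *Let $J\ge1$, and let the class contain an $F_0$ with $\sigma[F_0]<1$ that fulfils properties 2 and 3 with a constant smaller than $L$. Consider any parametrisation with $N$ real parameters that is linear, or whose parameters are chosen continuously in $F$. For large $N$, its error on $K$ is at least $N^{-C}e^{-\sqrt{N/A}}$ for some $F$ in the class.*

This is shown in Appendix B. The exponent in Eq. (9), including the constant $A$, is thus optimal even among parametrisations that ignore the dispersive bound.

For comparison, consider a fixed prefactor times a polynomial of degree $N$ in a variable $\xi$. Suppose that the prefactor and $\xi$ are analytic at a branch point $k_i$ of $F$, and that neither the prefactor nor $d\xi/dk$ vanishes there. On a fixed arc, differentiation increases the maximum of such a polynomial by at most a factor $CN^2$ [11]. If the error near $k_i$ fell faster than every power of $N$, the telescoping sum of the approximants would converge with all its derivatives. Then $F$ would be smooth at $k_i$, a contradiction.

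This argument applies to $z$ and $\zeta$ at every inelastic threshold, and to $\psi$ at all but one. The range $q^2\le1\,\mathrm{GeV}^2$ of Ref. [4] already contains several, including $4\pi$ and $K\bar K$.

| Parametrisation | Diagonal bound | Inelastic thresholds resolved | Error on $K$ for $J\ge2$ |
|---|---|---|---|
| $z$ with poles [4] | no | none | at best a power of $N$ |
| $\psi$ [5, 6] | no | one | at best a power of $N$ |
| Eq. (3) | yes | any finite number | $N^Ce^{-\sqrt{N/A}}$, optimal |

Root-exponential approximation of branch points goes back to Newman [12], and we take the tapered clustering of the auxiliary poles from Refs. [13]. Fejér-type means of Takenaka–Malmquist series are studied in Ref. [14]. Our lower bound follows the Blaschke-product and Borsuk–Ulam methods of Refs. [15]. The additional step here is to reach the optimal rate while preserving the dispersive bound, for a function that is merely square integrable beyond $k_*$.

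## Conclusion

We have given a form factor parametrisation with above-threshold poles whose dispersive bound is exactly diagonal, a property left open in Refs. [4, 5]. An average of orthogonal truncations preserves this bound and leads to error estimates on the cut. In the elastic region, the estimate is explicit up to one bound on the $S$-matrix. Across any finite number of inelastic thresholds, its exponent is the best possible.

We have not performed a fit. The comparison of rates is asymptotic and does not show that fewer parameters suffice for present data. Above the first inelastic threshold, properties 2 and 3 are physical assumptions, and the constants in Eq. (9) have not been evaluated. Finally, we make no claim of convergence throughout the second sheet, for which the $\psi$ variable is designed, or about the uncertainty of fitted pole parameters. Applications to the excited $\rho$ states and to coupled-channel scalar form factors are natural next steps.

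## Appendix A: Truncation Error

We use units with $k_{\max}=1$ and a large parameter $\ell$. Choose $\delta>0$ such that the discs of radius $2\delta$ around the points $\pm k_i$ are disjoint and lie in $0<|k|<1$, and such that $\mathcal C$ consists of two straight segments in each. We will need

$$
\int_{-\infty}^\infty du\,\log\frac{\cosh u+\cos a}{\cosh u+\cos b}=b^2-a^2\,,\qquad 0\le a,b\le\pi\,, \tag{A1}
$$

which follows by differentiating with respect to $a$.

*Nodes.* For each threshold, with $\gamma=\gamma_i$, we take the points

$$
\kappa=k_i+i\delta e^{-t_j}\,,\qquad t_j=\frac\ell\gamma-\sqrt{\frac{2\pi\theta j}{\gamma}}\,, \tag{A2}
$$

for all $j\ge1$ with $t_j\ge-\log\ell$. These points and their mirror images have $p=1$. We take $n_0=\lceil C_0\ell\rceil$ nodes $i\beta_0$ with $p=1/2$, where $C_0$ is fixed below. The resonances, and two further points $\kappa_j=ie^\ell$, enter Eq. (3) but have $p=0$. The number of coefficients is

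$$
N=A\ell^2+O(\ell\log\ell)\quad(J\ge1)\,,\qquad N=O(\ell)\quad(J=0)\,. \tag{A3}
$$

Our first approximant is $f^{(1)}=f_R+T\tilde f$, which has the exact resonance residues. Its error is $(1-T)\tilde f$.

*The contour.* We apply Eq. (5) to $\tilde f$ and move the contour to $\mathcal C$. Let $g$ be a rational function with its only pole at $i\beta_0$ and with $g(\infty)=0$. By Hermite interpolation, we can choose it to match the polynomials $u_i$ at $k_i$ through order $\lceil\gamma_i\rceil-1$, and likewise at $-k_i$, with coefficients bounded by $C$. Closing the contour downwards shows that $g$ does not contribute to the integral. Hence

$$
(f-f^{(1)})(k)=\frac1{2\pi i}\int_{\mathcal C}dk'\,\frac{(\tilde f-g)(k')\,R(k,k')}{k'-k}\,. \tag{A4}
$$

*Away from the thresholds.* The part of $\mathcal C$ outside the discs of radius $\delta$ has positive distance from $K$. There Eq. (6) gives $|R|\le\lambda^{n_0}$ with a fixed $\lambda<1$. Since $\tilde f-g$ has bounded $L^2$ norm on $\mathcal C$, this part contributes at most $C\lambda^{n_0}$. We choose $C_0$ such that $\lambda^{n_0}\le e^{-\ell}$.

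*Near a threshold.* Let $k'\in\mathcal C$ with $|k'-k_i|=\delta e^{-t}$ and $t\ge0$. For the node with index $j$,

$$
\log|b_\kappa(k')|=G(t-t_j)\,,\qquad G(u)=\frac12\log\frac{\cosh u+\sin\theta}{\cosh u-\sin\theta}\,.
$$

The function $G$ is even, decreases with $|u|$ and is $O(e^{-|u|})$. Its integral is $\pi\theta$ by Eq. (A1).

Define $\nu(u)=(\ell-\gamma u)/(\pi\theta)$ on $[-\log\ell,\ell/\gamma]$, and $\nu=0$ elsewhere. The number of $t_j\ge u$ differs from $\int_u^\infty\nu$ by less than one. Integration by parts then gives

$$
\sum_jG(t-t_j)\ge\int du\,G(t-u)\,\nu(u)-2G(0)\ge\ell-\gamma t-C\,.
$$

In the last step we extended the linear function to the whole axis. The region $u>\ell/\gamma$ contributes negatively, and the region $u<-\log\ell$ contributes $O(1)$.

It follows that $|R|\le\min(1,Ce^{\gamma t-\ell})$. We also have $|\tilde f-g|\le Ce^{-\gamma t}$ and $|k'-k|\ge|k'-k_i|\sin\theta$. This part of Eq. (A4) is therefore at most

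$$
C\int_0^\infty dt\,\min\left(e^{-\gamma t},e^{-\ell}\right)\le C\ell e^{-\ell}\,.
$$

The points $-k_i$ are treated identically. By continuity,

$$
|f-f^{(1)}|\le C\ell e^{-\ell} \tag{A5}
$$

on all of $K$. The estimate also holds on the disc $|k|\le1/N$, to which Eq. (A4) continues. There each of the at most $N$ factors of $R$ exceeds its bound at $k=0$ by at most a factor $1+C/N$.

*Saturation.* We have $f^{(1)}=Tf+(1-T)f_R$. Closing the contour in Eq. (5) downwards shows that $1-T$ multiplies a pole term at $k_r$ by $R(k,k_r)$. For real $k$,

$$
|R(k,k_r)|\le\left[\tfrac12\left(1+|z(k_r)|^{-1}\right)\right]^{n_0},\qquad|z(k_r)|>1\,.
$$

Increasing $C_0$ if necessary, we obtain $\|f^{(1)}\|\le\|f\|+Ce^{-\ell}$.

*Constraints.* We set

$$
\phi F_N=\frac{f^{(1)}(k)}{(1-ike^{-\ell})^{3}}+\sum_{n=4}^{8}\frac{x_n}{(\beta_0-ik)^n}\,.
$$

This lies in the span of Eq. (3) and is $O(k^{-4})$, which ensures the asymptotic condition. The new factor in the first term does not increase the norm, and it equals $1+O(e^{-\ell})$ on bounded sets.

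We fix the five real numbers $x_n$ by matching $f$ through third order at $k=0$, and in value at $k=im$. This is a non-singular Hermite problem in the variable $1/(\beta_0-ik)$, independent of $N$. Cauchy's estimate on $|k|\le1/N$ and Eq. (A5) give $|x_n|\le CN^3\ell e^{-\ell}$. The norm and the residues increase or shift by at most this order.

Now $F_N(q^2=0)=1$ and $F-F_N=O(k^2)$, so $F_N$ inherits the threshold behaviour. For $|k|\ge1/N$, division by $\phi$ costs at most a factor $CN^2$. Inside that disc we use the maximum principle. Thus $|F-F_N|\le CN^5\ell e^{-\ell}$ on $K$. Choosing the largest $\ell$ allowed by Eq. (A3) proves Result 4.

## Appendix B: Optimality

We construct more than $N$ independent perturbations of $F_0$ within the class. Let $\eta=\pi/(\pi+2\theta)$. Around each centre $s=\pm k_i$, with $\gamma=\gamma_i$, we take the real points

$$
y=s\pm\delta e^{-t_j}\,,\qquad t_j=\frac\ell\gamma-\sqrt{\frac{4\pi\theta j}{\gamma}}\,,
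$$

for all $j\ge1$ with $t_j\ge\eta^{-1}\log\ell$. Taking reflection symmetry into account, the values of $F$ at these points amount to $N'=A\ell^2-O(\ell\log\ell)$ real numbers.

By the slope condition, $U$ lies in the sector $-\theta<\arg(k-s)<\pi+\theta$. The map $\omega(k)=[e^{i\theta}(k-s)]^\eta$ sends this sector onto the upper half-plane. Hence

$$
h_y(k)=\frac{\omega(k)-\omega(y)}{\omega(k)-\omega(y)^*}
$$

vanishes at $y$ and has modulus at most one on $U$.

Consider two points with the same centre whose parameters differ by $u$, and set $\alpha=\eta\theta$. If they lie on the same side of the centre, $-\log|h_y|$ at the other point equals $G_1(u)$. If they lie on opposite sides, it equals $G_2(u)$. Here

$$
G_1=\frac12\log\frac{\cosh\eta u-\cos2\alpha}{\cosh\eta u-1}\,,\qquad
G_2=\frac12\log\frac{\cosh\eta u+1}{\cosh\eta u+\cos2\alpha}\,.
$$

Both functions are even, decrease with $|u|$ and decay exponentially. Eq. (A1) gives $\int(G_1+G_2)\,du=2\pi\alpha/\eta=2\pi\theta$.

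The interval between consecutive $t_j$ has unit mass for the density $(\ell-\gamma u)/(2\pi\theta)$. Fix a point $y$ with parameter $t_j$. We bound the term of each other parameter $t_l$ by the integral over its adjacent interval towards $t_j$. The points with the same centre then contribute at most

$$
G_2(0)+\int du\,(G_1+G_2)(u-t_j)\,\frac{\ell-\gamma t_j+\gamma|u-t_j|}{2\pi\theta}\le\ell-\gamma t_j+C
$$

to $-\sum_{y'\ne y}\log|h_{y'}(y)|$.

A point with another centre and parameter $t$ contributes $O(e^{-\eta t})$. These points have density $O(\ell)$ in $t$ and satisfy $e^{-\eta t}\le1/\ell$, so together they contribute $O(1)$. Therefore

$$
\prod_{y'\ne y}|h_{y'}(y)|\ge c\,e^{\gamma t_j-\ell}\,. \tag{B1}
$$

Next, let

$$
W(k)=\frac{k^4(m+ik)}{(m-ik)^{9+2\sum_i\gamma_i}}\prod_{i=1}^J[-i(k-k_i)]^{\gamma_i}[-i(k+k_i)]^{\gamma_i}\,,
$$

with principal branches. This function is analytic and bounded in $U$, and reflection symmetric. It is $O(k^4)$ at threshold and $O(k^{-4})$ at infinity, and it vanishes at $im$. Moreover $|W(y)|\ge c\,e^{-\gamma t_j}$. By Eq. (B1), the functions

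$$
\Lambda_y(k)=\frac{W(k)}{W(y)}\prod_{y'\ne y}\frac{h_{y'}(k)}{h_{y'}(y)}
$$

obey $|\Lambda_y|\le Ce^\ell|W|$ on $U$. Each equals one at $y$ and zero at all other points.

We form linear combinations of these $O(\ell^2)$ functions and symmetrise them under reflection. This produces perturbations $\Delta F$ whose $N'$ real values range over a cube of half-side $\epsilon=c\,\ell^{-2}e^{-\ell}$. They satisfy $|\phi\,\Delta F|\le Cc\,|W|$. For small $c$, every $F_0+\Delta F$ therefore belongs to the class. We choose $\ell=\sqrt{N/A}+O(\log N)$ such that $N'>N$.

If the parameters are chosen continuously, the Borsuk–Ulam theorem provides two antipodal points on the surface of the cube with identical parameters. The two form factors differ by at least $2\epsilon$ at some $y$. One of them is therefore approximated with an error of at least $\epsilon$.

For a linear parametrisation, there is a non-zero vector in $\mathbb R^{N'}$ orthogonal to the values of all $N$ basis functions. We choose the corner of the cube with the signs of this vector. Its distance from the span in the maximum norm is at least $\epsilon$, so the same holds for one of $F_0\pm\Delta F$. This proves Result 5.

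## Appendix C: Outer Function

With the susceptibility $\chi=\chi(Q^2)$, the bound reads [2, 6]

$$
\frac1{48\pi^2\chi}\int_{t_+}^\infty dq^2\,\frac{(q^2-t_+)^{3/2}}{\sqrt{q^2}\,(q^2+Q^2)^3}\,|F|^2\le1\,.
$$

Since $dq^2=2k\,dk$ and $|F|$ is even for real $k$, this is Eq. (2) with

$$
\phi(k)=\frac{(-ik)^2}{\sqrt{48\pi^2\chi}\;(m-ik)^{1/2}(\mu-ik)^3}\,.
$$

The outer function of Ref. [4] is $\sqrt{\pi/\beta_0}\,(\beta_0-ik)\,\phi$.

For an exact $1/q^2$ tail, take $e_\infty=(m-ik)^{-7/2}$, which has $\|e_\infty\|^2=16/(15m^6)$. Denote the basis functions of Eq. (3) by $e_n$, and add to the ansatz the term

$$
a_\infty\,\frac{e_\infty-\sum_n\langle e_n,e_\infty\rangle\,e_n}{\left(\|e_\infty\|^2-\sum_n\langle e_n,e_\infty\rangle^2\right)^{1/2}}\,.
$$

The overlaps are finite sums of residues at the nodes. Eq. (4) gains the term $a_\infty^2$. Once the powers $k^{-1}$, $k^{-2}$ and $k^{-3}$ are cancelled, $q^2F$ tends to a constant proportional to $a_\infty$.

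## References

[1] S. Okubo, Phys. Rev. D **3**, 2807 (1971); C. G. Boyd, B. Grinstein and R. F. Lebed, Phys. Rev. Lett. **74**, 4603 (1995).

[2] W. W. Buck and R. F. Lebed, Phys. Rev. D **58**, 056001 (1998).

[3] I. Caprini, B. Grinstein and R. F. Lebed, Phys. Rev. D **96**, 036015 (2017).

[4] M. Kirk, B. Kubis, M. Reboud and D. van Dyk, arXiv:2410.13764.

[5] N. C. Balz, F. Herren, B. Kubis, S. Mutke and M. Reboud, arXiv:2510.25584.

[6] F. Herren, F. Nouri and M. Reboud, arXiv:2611.16974.

[7] I. Caprini, Eur. Phys. J. C **13**, 471 (2000); F. Herren, B. Kubis and R. van Tonder, arXiv:2502.20960.

[8] S. Takenaka, Japan. J. Math. **2**, 129 (1925); F. Malmquist, C. R. 6ème Congrès Math. Scand., 253 (1926); W. H. Kautz, IRE Trans. Circuit Theory **1**, 29 (1954).

[9] G. H. Hardy, *Divergent Series* (Oxford, 1949).

[10] C. Bourrely, I. Caprini and L. Lellouch, Phys. Rev. D **79**, 013008 (2009).

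[11] Ch. Pommerenke, Michigan Math. J. **6**, 373 (1959).

[12] D. J. Newman, Michigan Math. J. **11**, 11 (1964); see also A. Gopal and L. N. Trefethen, SIAM J. Numer. Anal. **57**, 2074 (2019).

[13] L. N. Trefethen, Y. Nakatsukasa and J. A. C. Weideman, arXiv:2007.11828; A. Herremans, D. Huybrechs and L. N. Trefethen, arXiv:2302.02743. For sharp rates for individual power singularities, see S. Xiang, J. Xiang, S. Yang and Y. Zhong, arXiv:2605.30796.

[14] F. G. Abdullayev and V. V. Savchuk, arXiv:2106.08675.

[15] S. D. Fisher and C. A. Micchelli, Duke Math. J. **47**, 789 (1980); H. G. Burchard and K. Höllig, SIAM J. Math. Anal. **16**, 405 (1985); R. A. DeVore, R. Howard and C. A. Micchelli, Manuscripta Math. **63**, 469 (1989).
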